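\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ainit}{\A_{\mathit{init}}}
\newcommand{\Airr}{\A_{\mathit{irr}}}
\newcommand{\La}{\mathcal L}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rout}{R_{\mathrm{out}}}
\newcommand{\toin}{\to_{\mathrm{in}}}
\newcommand{\toout}{\to_{\mathrm{out}}}
\newcommand{\mv}{\rightarrowtail}
\newcommand{\mvR}{\overset{\mathfrak R}{\rightarrowtail}}
\newcommand{\st}[1]{\langle #1\rangle}

\title[Reachability Analysis for Arbitrary Rewrite Systems]{Reachability Analysis of Innermost and Outermost Rewriting for Arbitrary Rewrite Systems}
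\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how to approximate, by a tree automaton, the terms that a rewrite system reaches from a regular set under an evaluation strategy. Genet and Salmon gave a completion procedure for innermost rewriting with left-linear rules. Their precision theorem needs a hypothesis on the initial automaton, and we observe that it fails for rules that duplicate a variable. We give a completion procedure that is sound and precise for every finite rewrite system, every regular initial set and every set of approximation equations. Its precision bound is tighter than rewriting modulo the equations. It terminates as soon as the normal forms fall into finitely many classes. With no equations, it terminates and is exact on all right-linear right-shallow systems, whatever their left-hand sides. We show that four natural weakenings of the termination criterion are impossible for any procedure. Finally, we give a sound and precise procedure for outermost rewriting, again for all systems.
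\end{abstract}

\maketitle

\section{Introduction and motivations}\label{sec:intro}

Which terms can a program reach from a regular set of inputs, once its evaluation strategy is fixed? Let the program be a term rewriting system (TRS) $R$, and let the inputs form a regular tree language $L$. Call-by-value evaluation corresponds to innermost rewriting, and the set $\Rin^*(L)$ of innermost descendants is not computable in general. Tree automata completion approximates it from above. A set $E$ of equations says which terms the approximation may confuse.

Genet and Salmon~\cite{GS} adapted completion to the innermost strategy. Their correctness and precision theorems state that, when their procedure stops, it yields an automaton $\A$ with
\begin{equation}\label{eq:sandwich}
\Rin^*(L)\ \subseteq\ \La(\A)\ \subseteq\ (\Rin/E)^*(L),
\end{equation}
where $\Rin/E$ is innermost rewriting modulo $E$. Both inclusions assume that $R$ is left-linear. The second also assumes that the initial automaton \emph{separates the classes of $E$}: all terms recognised by one state are $E$-equivalent. No termination theorem is proved there. Three problems are left open: non-left-linear rules, the outermost strategy, and exact termination on the regularity-preserving classes of~\cite{RV,GGJ}.

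This paper treats all three problems, with a new completion procedure
\begin{itemize}
\item that achieves~\eqref{eq:sandwich} with no hypothesis on $R$, on $E$ or on the initial automaton;
\item that has a tighter precision bound, and a termination criterion involving normal forms only.
\end{itemize}

\subsection{What is the difficulty with non-linear rules?}

When a variable is repeated in a left-hand side, the normal forms need not form a regular set. The product with an automaton for normal forms, from which the procedure of~\cite{GS} starts, is then unavailable. A variable repeated in a right-hand side causes a different problem.

\begin{exa}\label{ex:dup}
Let $R=\{c\to a,\ c\to b,\ f(x)\to g(x,x)\}$, $L=\{f(c)\}$ and $E=\emptyset$. The automaton $c\mv q_c$, $f(q_c)\mv q_f$ separates the classes of $E$. The minimal automaton for normal forms has one accepting state $p$. The procedure of~\cite{GS} first makes $\st{q_c,p}$ recognise both $a$ and $b$. It then resolves the critical pair of the third rule with $x\mapsto\st{q_c,p}$. The result recognises $g(a,b)$, which is not an innermost descendant of $f(c)$.

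So the precision theorem of~\cite{GS} does not hold as stated. Its proof takes a term recognised into a configuration $r\sigma$ to be an instance of $r$, which needs $r$ to be linear. The example does not affect the correctness theorem of~\cite{GS}.
\end{exa}

\subsection{What is lost by rewriting modulo the equations?}

To make completion stop on functional programs, \cite{GS} follows~\cite{G16} and puts into $E$ the equation $\ell=r$ for each rule $\ell\to r$. But then $(\Rin/E)^*(L)$ is just the closure of $L$ under $\equiv_E$, and the upper bound in~\eqref{eq:sandwich} no longer depends on the strategy.

We use a smaller bound $\Abs(L)$. The equations may only replace a normal form, bound to an \emph{abstracted} variable of the rule being applied, by an equivalent normal form. It is enough to abstract the variables that the right-hand side duplicates or places at depth at least two. Pending function calls are never merged.

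\subsection{Computing precise approximations for every TRS}

Our procedure works on \emph{guarded automata}, which can test that terms are irreducible. For every $R$, $E$ and $L$, its result satisfies
\[
\Rin^*(L)\ \subseteq\ \La(\A)\ \subseteq\ \Abs(L)\ \subseteq\ (\Rin/E)^*(L)
\]
(Theorems~\ref{thm:correct} and~\ref{thm:precise}). This holds for general, leftmost and rightmost innermost rewriting. The procedure stops whenever the normal forms bound to abstracted variables in $\Abs(L)$, together with their subterms, meet finitely many $E$-classes (Theorem~\ref{thm:term}). If this is true of all normal forms occurring in $\Abs(L)$, we also compute an \emph{ordinary} automaton satisfying~\eqref{eq:sandwich} (Theorem~\ref{thm:ordinary}).

With $E=\emptyset$, the procedure stops and is exact on the regularity-preserving classes of~\cite{RV,GGJ}. It does so on all right-linear right-shallow systems as well (Theorem~\ref{thm:exact}). This removes left-linearity from the decidability result of~\cite{KS,GGJ} for linear right-shallow systems.

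Ideally, a procedure would stop whenever an automaton satisfying~\eqref{eq:sandwich} exists. No such procedure exists, and neither duplicated nor deep variables can be exempted from our criterion (Theorem~\ref{thm:limits}). Theorem~\ref{thm:out} gives the analogue of~\eqref{eq:sandwich} for outermost rewriting.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:completion} defines the procedure. Sections~\ref{sec:correct}, \ref{sec:precise} and~\ref{sec:term} prove correctness, precision and termination. Section~\ref{sec:apps} draws the consequences and Section~\ref{sec:limits} proves the negative results. Section~\ref{sec:out} deals with outermost strategies and Section~\ref{sec:related} with earlier work.

\section{Preliminaries}\label{sec:prelim}

We follow~\cite{BN} for rewriting and unification, and~\cite{TATA} for tree automata.

\subsection{Rewriting and strategies}

The signature $\Sigma$ is finite and has a constant. A TRS $R$ is a finite set of rules $\ell\to r$, where $\ell$ is not a variable and $\Var(r)\subseteq\Var(\ell)$. The root of a term has depth $0$. A TRS is \emph{right-shallow} if all variables in its right-hand sides are at depth at most $1$. A \emph{redex} is a ground instance of a left-hand side. A \emph{value} is a ground normal form, and $\Irr$ is the set of values. A redex is \emph{innermost} if its immediate subterms are values.

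\begin{defi}[Evaluation context, strategies]
Fix, for each symbol $f$ of arity $n$, a strict partial order $<_f$ on $\{1,\dots,n\}$. The \emph{evaluation contexts} are the hole $\square$ and the ground contexts $f(t_1,\dots,t_{i-1},C,t_{i+1},\dots,t_n)$ in which $C$ is an evaluation context and $t_j$ is a value for all $j<_f i$. For an evaluation context $C$ and a rule $\ell\to r$, we write
\begin{itemize}
\item $C[\ell\sigma]\toin C[r\sigma]$ if $\ell\sigma$ is an innermost redex;
\item $C[\ell\sigma]\toout C[r\sigma]$ if $C[\ell\sigma]$ has no redex strictly above the hole.
\end{itemize}
\end{defi}

Empty orders give general innermost and outermost rewriting. The usual order gives the leftmost variants, and its reverse gives the rightmost ones. All our constructions work for any choice of orders.

The set $E$ of equations may be finite, or merely given by an effective enumeration. It generates a congruence $\equiv_E$ on ground terms, with classes $[t]_E$. We write $\Rin^*(L)$ for the closure of $L$ under $\toin$, and $(\Rin/E)^*(L)$ for its closure under both $\toin$ and $\equiv_E$. The sets $\Rout^*(L)$ and $(\Rout/E)^*(L)$ are defined likewise. A set of ground terms has \emph{finite index} if it meets finitely many $E$-classes.

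\subsection{Automata with forbidden patterns}

An \emph{ordinary} automaton is a finite bottom-up tree automaton. If $R$ is left-linear, one can compute a complete deterministic ordinary automaton $\Airr$ recognising $\Irr$~\cite{TATA}. For other systems we rely on the following result.

\begin{thm}[Godoy and Gim\'enez~\cite{GG}]\label{thm:GG}
Consider bottom-up automata with a finite set $P$ of states and finitely many transitions $c\mv p$, where $c\in T(\Sigma\cup P)\setminus P$. Each transition carries a conjunction of constraints on the subterm $t$ at which it is applied. These are disequalities $t|_w\neq t|_{w'}$ for arbitrary positions $w,w'$, and equalities $t|_w=t|_{w'}$ for positions at which $c$ carries one and the same state. Emptiness and finiteness of the recognised language are decidable.
\end{thm}

\begin{defi}[Pattern automaton]
A \emph{pattern automaton} has finitely many states and transitions. A transition consists of a non-variable term $\pi$, a state $p_x$ for each $x\in\Var(\pi)$, a finite set of \emph{forbidden patterns}, and a target state. It recognises $\pi\tau$ into the target if each $x\tau$ is recognised into $p_x$ and $\pi\tau$ is an instance of no forbidden pattern. Neither $\pi$ nor the forbidden patterns need be linear.
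\end{defi}

\begin{lem}\label{lem:pattern}
Let $Y$ be recognised by a pattern automaton and let $K$ be regular. Emptiness and finiteness of $Y\cap K$ are decidable. If all terms in the transitions are linear, then $Y$ is effectively regular.
\end{lem}

\begin{proof}
The linearisation of a pattern is obtained by giving each variable occurrence its own name. Take the product with a complete deterministic automaton whose state on $t$ tells whether $t\in K$, and which linearised forbidden patterns have $t$ as an instance.

Consider a product transition and a pattern $\pi'$ that it forbids. If the target state excludes the linearisation of $\pi'$, drop $\pi'$. Otherwise $t$ avoids $\pi'$ exactly when $t|_w\ne t|_{w'}$ for two positions of some variable of $\pi'$, and these positions exist in $t$. Make one copy of the transition for each such pair. Repeated variables of $\pi$ give equalities between positions carrying the same state. Theorem~\ref{thm:GG} now applies. In the linear case no constraint is produced.
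\end{proof}

\subsection{Two finiteness lemmas}

The classes of $E$ need not be regular, or even decidable, so we use regular parts of them. Enumerate the ground instances of the equations of $E$, and let $E_m$ consist of the first $m$ of them. Since $E_m$ is finite and ground, each class $[u]_{E_m}$ is effectively regular~\cite{Bra}.

\begin{defi}[Cells]
Our procedures maintain a list $K_1,K_2,\dots$ of regular sets called \emph{cells}, initially empty. \emph{The cell of} a ground term $u$ is the first cell containing $u$. If none of the current cells $K_1,\dots,K_{m-1}$ contains $u$, we append a regular set $K_m$ with $[u]_{E_m}\subseteq K_m\subseteq[u]_E$. One can always take $K_m=[u]_{E_m}$.
\end{defi}

\begin{lem}\label{lem:cells}
Let $W$ be a set of finite index that is closed under subterms. If cells are requested only for terms of $W$, then finitely many cells are created.
\end{lem}

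\begin{proof}
Choose representatives $w_1,\dots,w_k$ of the classes that meet $W$. There are finitely many true statements of the form $f(w_{i_1},\dots,w_{i_n})\equiv_E w_j$, so all of them follow from some $E_{m_0}$. By structural induction, each term of $W$ is $E_{m_0}$-equivalent to its representative. Hence a cell $K_m$ created for $u\in W$ with $m\ge m_0$ contains $[u]_E\cap W$. At most $k$ such cells are created.
\end{proof}

The second lemma will replace the finiteness of $\Airr$. It is a compactness property of disequalities, of the kind used by Seidl and Reu\ss~\cite{SR11,SR12}.

\begin{lem}\label{lem:compact}
Let $X$ be a finite set of variables. There is no infinite sequence $(H_i,\tau_i)_{i\geq1}$, with $H_i$ a finite set of terms over $X$ and $\tau_i$ a ground substitution on $X$, such that $H_i\tau_i\subseteq\Irr$ and $H_i\tau_j\not\subseteq\Irr$ for all $i<j$.
\end{lem}

\begin{proof}
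Suppose there is one. Let $d$ exceed the depth of every position of every left-hand side. Cutting the terms $x\tau_i$ at depth $d$ leaves finitely many shapes. Passing to a subsequence, we may write $\tau_i=\rho\nu_i$, where $\rho$ is fixed and all variables of the terms $x\rho$ are at depth $d$. Let $Y$ be the finite set of these variables.

For $i<j$, there are a subterm $s$ of a member of $H_i$ and a left-hand side $\ell$ such that $s\tau_j$ is an instance of $\ell$. For each $i$ there are finitely many possible pairs $(s,\ell)$. Thinning the sequence for $i=1,2,\dots$ in turn, we may assume that one pair $(s_i,\ell_i)$ works for all $j>i$.

The variables of $s_i\rho$ lie at depth at least $d$, and $s_i\rho\nu_{i+1}$ is an instance of $\ell_i$. So $s_i\rho$ agrees with $\ell_i$ at all function positions of $\ell_i$. Therefore $s_i\rho\nu$ is an instance of $\ell_i$ if and only if $\nu$ solves
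\[
e_i=\{\,(s_i\rho)|_w=(s_i\rho)|_{w'} \mid \ell_i|_w\text{ and }\ell_i|_{w'}\text{ are the same variable}\,\}.
\]
Thus $\nu_j$ solves $e_i$ for $j>i$, while $\nu_i$ does not. It follows that each system $e_1\cup\dots\cup e_i$ has a most general unifier $\mu_i$. Moreover $\mu_i$ does not solve $e_{i+1}$, because its instance $\nu_{i+1}$ does not. We obtain $\mu_{i+1}$ by unifying $e_{i+1}\mu_i$, which eliminates at least one variable of $Y\mu_i$ and introduces none. This can happen at most $|Y|$ times, a contradiction.
\end{proof}

\section{Guarded innermost completion}\label{sec:completion}

\subsection{Guarded automata}

Each state will have two languages: the terms it stands for before their evaluation starts, and the terms it stands for at any time. As in~\cite{GS}, the colour $\mathfrak R$ marks transitions that record a rewrite step.

\begin{defi}[Guarded automaton]
A \emph{guarded automaton} has a finite set $Q$ of states, a set $Q_F\subseteq Q$ of final states, and finitely many transitions. A \emph{slot} is a subset of $Q$. Transitions have one of the forms
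\[
f(\alpha_1,\dots,\alpha_n)\mv q,\qquad
f(\alpha_1,\dots,\alpha_n)\mvR q\ [G],\qquad
S\mvR q\ [G],
\]
where each $\alpha_i$ is a state or a slot, and $S$ is a slot. The \emph{guard} $G$ is a finite set of terms. In the second form its variables are among those $z_i$ for which $\alpha_i$ is a slot. In the third form its only variable is $z_1$. Transitions of the first form are \emph{basic}, and their guard is empty.
\end{defi}

\begin{defi}[Model, recognised language]\label{def:model}
An \emph{interpretation} $M$ assigns two sets $M^0(q)$ and $M(q)$ of ground terms to each state. For a slot, put
\[
M^0(S)=M(S)=\Irr\cap\bigcap_{p\in S}M(p).
\]
A term $f(t_1,\dots,t_n)$ \emph{fits} a transition with left side $f(\alpha_1,\dots,\alpha_n)$ and guard $G$ if
\begin{itemize}
\item[(F1)] $t_i\in M(\alpha_i)$ for all $i$;
\item[(F2)] for all $i$, either $t_i\in M^0(\alpha_i)$, or $t_j$ is a value for every $j<_f i$;
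\item[(F3)] $G\{z_1\mapsto t_1,\dots,z_n\mapsto t_n\}\subseteq\Irr$.
\end{itemize}
It \emph{fits initially} if, in addition, $t_i\in M^0(\alpha_i)$ for all $i$. A term $t$ fits $S\mvR q\ [G]$, and fits it initially, if $t\in M(S)$ and $G\{z_1\mapsto t\}\subseteq\Irr$.

The interpretation is a \emph{model} if $M(q)$ contains every term that fits a transition into $q$, and $M^0(q)$ contains every term that initially fits a basic transition into $q$. These are inductive rules, so there is a least model $\La$. We put $\La(\A)=\bigcup_{q\in Q_F}\La(q)$.
\end{defi}

Every term of $\La(q)$ fits some transition into $q$, and $\La^0(q)\subseteq\La(q)$. Adding transitions can only enlarge the languages. For an ordinary automaton without epsilon-transitions, $\La^0(q)$ and $\La(q)$ both equal the usual language of $q$.

\begin{lem}\label{lem:topattern}
For each state or slot $\alpha$, one can compute a pattern automaton recognising $\La(\alpha)$. If $R$ is left-linear and all guards are empty, then $\La(\alpha)$ is effectively regular.
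\end{lem}

\begin{proof}
Consider a transition with guard $G$, and let $h$ be $f(z_1,\dots,z_n)$ or $z_1$, according to its form. Let $s$ be a subterm of a member of $G$, and let $\ell$ be a left-hand side, renamed apart. Then $s\tau$ is an instance of $\ell$ if and only if $s$ and $\ell$ have a most general unifier $\mu$ and $h\tau$ is an instance of $h\mu$. So the guard says that the current term avoids finitely many patterns $h\mu$. Let $\Pi$ consist of all these patterns and all left-hand sides.

Call ``is a value'', ``is in $\La^0(q)$'' and ``is in $\La(q)$'' \emph{facts}. The states of the pattern automaton are the sets of facts. Take a symbol $f$, states $F_1,\dots,F_n$ and a set $P\subseteq\Pi$. Let $F$ be the set of facts about $f(t_1,\dots,t_n)$ that Definition~\ref{def:model} derives, given that $t_i$ has the facts $F_i$ and that the term avoids $P$. Here ``is a value'' is derived when every $F_i$ contains it and $P$ contains all left-hand sides. Add the transition from $f(F_1,\dots,F_n)$ to $F$ that forbids $P$.

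By induction on terms, every run assigns only true facts, and the run that always takes the largest possible $P$ assigns all true facts. We accept in the states whose facts imply membership in $\La(\alpha)$. The last claim follows from Lemma~\ref{lem:pattern}.
\end{proof}

In particular, one can decide whether $\La(\alpha)$ contains a given term, or meets a given regular set.

\subsection{Matching}

\begin{defi}[Match]
Let $\ell$ be a non-variable term. A \emph{constraint} on $\ell$ is a pair $(\theta,N)$. Here $\theta$ maps each variable of $\ell$ to a slot, and $N$ is a set of terms over $\Var(\ell)$ containing the immediate subterms of $\ell$. A ground substitution $\sigma$ \emph{satisfies} it in $M$ if $x\sigma\in M(\theta(x))$ for all $x$, and $N\sigma\subseteq\Irr$.

A constraint generates a relation $s\vdash p$ between subterms of $\ell$ and states by the rules below, where $s\vdash S$ means that $s\vdash p$ for all $p\in S$.
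\begin{itemize}
\item[(M1)] $x\vdash p$ if $p\in\theta(x)$.
\item[(M2)] $f(s_1,\dots,s_n)\vdash p$ if some transition from $f(\alpha_1,\dots,\alpha_n)$ to $p$ with guard $G$ satisfies $s_i\vdash\alpha_i$ for all $i$, and $G\{z_1\mapsto s_1,\dots,z_n\mapsto s_n\}\subseteq N$.
\item[(M3)] $s\vdash p$ if $s\neq\ell$ and some transition $S\mvR p\ [G]$ satisfies $s\vdash S$ and $G\{z_1\mapsto s\}\subseteq N$.
\end{itemize}
A \emph{match of $\ell$ at $q$} is a constraint giving $\ell\vdash q$ that is minimal for componentwise inclusion.
\end{defi}

\begin{lem}\label{lem:match}
Let $\ell$ be an instance, not necessarily ground, of a left-hand side.
\begin{enumerate}
\item There are finitely many matches of $\ell$ at $q$, and they can be computed.
\item If $\sigma$ satisfies one of them in a model $M$, then $\ell\sigma$ is an innermost redex and belongs to $M(q)$.
\item If $\ell\sigma\in\La(q)$ is an innermost redex, then $\sigma$ satisfies one of them in $\La$.
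\end{enumerate}
\end{lem}

\begin{proof}
(1) By minimality, each member of $N$ is an immediate subterm of $\ell$, or a member of a guard instantiated by subterms of $\ell$. This leaves finitely many constraints, and $\vdash$ is computable for each.

(2) Since $N\sigma\subseteq\Irr$, all proper subterms of $\ell\sigma$ are values. So (F2) holds at every position, as does the requirement that slots contain values. Induction on $\vdash$ now shows that $s\vdash p$ implies $s\sigma\in M(p)$.

(3) Put $\theta(x)=\{p\mid x\sigma\in\La(p)\}$, and let $N$ be the set of all terms $s$ over $\Var(\ell)$ with $s\sigma\in\Irr$. For subterms $s$ of $\ell$, induction on the derivation of $s\sigma\in\La(p)$ gives $s\vdash p$. Rule (M3) is not needed for $s=\ell$, because $\ell\sigma$ is not a value. The derivation of $\ell\vdash q$ is finite, so $(\theta,N)$ contains a match, and $\sigma$ satisfies it.
\end{proof}

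\subsection{Critical pairs and their resolution}

\begin{defi}[Kept and abstracted variables]
For each rule $\ell\to r$ we split $\Var(r)$ into \emph{kept} and \emph{abstracted} variables. A kept variable must occur exactly once in $r$. If $R$ is not left-linear, this occurrence must be at depth at most $1$. Any such splitting is allowed.
\end{defi}

Let $\Ainit$ be an ordinary automaton for $L$, without epsilon-transitions, in which every state occurs in an accepting run. Completion starts from $\A_0=\Ainit$, together with a disjoint copy of $\Airr$ if $R$ is left-linear. Whenever a cell is created, we add a disjoint ordinary automaton, without epsilon-transitions, that recognises it in a single state. We identify the cell with that state. The states of $\Airr$ and of the cell automata are \emph{passive}. Outside their own automata they will occur only inside slots. The final states are always those of $\Ainit$.

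\begin{defi}[Active state, candidate]
The \emph{active} states form the least set containing $Q_F$ and closed under the following rule. Suppose that a transition leads from $f(\alpha_1,\dots,\alpha_n)$ to an active state, that $\alpha_i$ is a state, and that $\La(\alpha_j)$ contains a value for every $j<_f i$. Then $\alpha_i$ is active.

A \emph{candidate} is a tuple $(q,\ell\to r,\theta,N,\sigma)$ where $q$ is active, $\ell\to r\in R$, $(\theta,N)$ is a match of $\ell$ at $q$, and $\sigma$ satisfies this match in $\La$.
\end{defi}

\begin{defi}[Resolution]
A candidate $(q,\ell\to r,\theta,N,\sigma)$ is \emph{resolved} as follows.
\begin{enumerate}
\item Define a slot $S_x$ for each $x\in\Var(r)$. If $x$ is abstracted, then $S_x=\{k\}$, where $k$ is the cell of $x\sigma$. If $x$ is kept, then $S_x=\theta(x)$, to which we add the $\Airr$-state of $x\sigma$ when $R$ is left-linear.
\item If $R$ is left-linear, put $H=\emptyset$. Otherwise, in the members of $N$, replace every variable $y$ of $\ell$ that is not kept by $y\sigma$. Let $H$ be the set of non-ground terms so obtained.
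\item For a subterm $u$ of $r$, let $uS$ be $u$ with each variable $x$ replaced by $S_x$. Put $\st{xS}=S_x$. For each non-variable proper subterm $u=g(u_1,\dots,u_m)$ of $r$, add an \emph{auxiliary} state named $\st{uS}$ and the basic transition
\[
g(\st{u_1S},\dots,\st{u_mS})\mv\st{uS},
\]
unless a state of that name already exists.
\item If $r=f(r_1,\dots,r_n)$, add $f(\st{r_1S},\dots,\st{r_nS})\mvR q\ [G]$, where $G$ is $H$ with each kept variable $r_i$ renamed $z_i$. If $r$ is a variable $x$, add $S_x\mvR q\ [H\{x\mapsto z_1\}]$.
\item Store the \emph{record} $(q,\ell\to r,\theta,(S_x)_x,H)$.
\end{enumerate}
\end{defi}

Passive states never become active, so their languages never change. An auxiliary state has exactly one basic transition, and its left side mentions only older states.

\begin{rem}[Fillings]\label{rem:filling}
A \emph{filling} of a record in $M$ is a term obtained from $r$ by replacing each occurrence of each variable $x$ by some element of $M(S_x)$, so that $H\tau\subseteq\Irr$ for the replacement $\tau$ of the kept variables. Suppose that $M^0(p)\subseteq M(p)$ for all states, and that for auxiliary $p$ the set $M^0(p)$ consists exactly of the terms initially fitting its basic transition. This is the case for $M=\La$. By induction on the subterms of $r$, the fillings are then exactly the terms that initially fit the transition of step~(4). Right after the resolution, $r\sigma$ is a filling in $\La$.
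\end{rem}

\begin{defi}[Critical pair, completion]
A record $(q,\ell\to r,\theta,(S_x)_x,H)$ \emph{covers} a candidate $(q,\ell\to r,\theta,N,\sigma)$ with the same first three components if $x\sigma\in\La(S_x)$ for all $x\in\Var(r)$, and $H\sigma\subseteq\Irr$. A \emph{critical pair} is a candidate covered by no record. The automaton $\A_{i+1}$ is obtained by resolving any one critical pair of $\A_i$. If there is none, completion stops and returns $\A_*=\A_i$.
\end{defi}

\begin{exa}
Let $R=\{c(x,x)\to a,\ f(c(x,y))\to g(x)\}$, with $x$ kept in the second rule. Let $\Ainit$ have the transitions $0\mv n$, $s(n)\mv n$, $c(n,n)\mv q_c$ and $f(q_c)\mv q_f$, with $q_f$ final. The second rule has the match $\theta(x)=\theta(y)=\{n\}$, $N=\{c(x,y)\}$ at $q_f$. Resolving it with $x\sigma=s(0)$ and $y\sigma=0$ adds $g(\{n\})\mvR q_f\ [c(z_1,0)]$. This covers the candidates with $x\sigma\ne0$. A second resolution, with $x\sigma=0$ and $y\sigma=s(0)$, adds the same transition with the guard $c(z_1,s(0))$. Two values of the erased variable $y$ have thus covered infinitely many candidates.
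\end{exa}

\begin{lem}
One can decide whether $\A_i$ has a critical pair, and compute one if so.
\end{lem}

\begin{proof}
Active states and matches are computable by Lemmas~\ref{lem:pattern}, \ref{lem:topattern} and~\ref{lem:match}. Fix $q$, a rule and a match $(\theta,N)$, with variables $\bar y=y_1,\dots,y_k$. Consider a record with the same $q$, rule and $\theta$. All non-passive states of $S_x$ belong to $\theta(x)$. So a substitution $\sigma$ satisfying the match escapes the record exactly when
\begin{itemize}
\item $x\sigma\notin\La(p)$ for some $x$ and some passive $p\in S_x$, or
\item $s\sigma$ is an instance of a left-hand side $\ell'$, for some subterm $s$ of a member of $H$.
\end{itemize}
We try each way of choosing one such reason per record. A reason of the first kind is imposed by adding to $\theta(x)$ a state of a temporary ordinary automaton for the complement of $\La(p)$. The reasons of the second kind give equations $s=\ell'$, each $\ell'$ being renamed apart. If these have no unifier, we discard the choice. Otherwise let $\mu$ be a most general one.

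Take a new $k$-ary symbol $\#$ with the rule $\#(\bar y)\to\#(\bar y)$. This leaves $\Irr$ unchanged. Add temporarily a state $q_\#$ and the transition $\#(\theta(y_1),\dots,\theta(y_k))\mvR q_\#\ [N]$, renaming each $y_j$ to $z_j$ in $N$. The required $\sigma$ exists if and only if $\La(q_\#)$ contains an instance of $\#(\bar y)\mu$. By Lemma~\ref{lem:match}, this means that some match $(\theta',N')$ of $\#(\bar y)\mu$ at $q_\#$ is satisfiable in $\La$. Building a second such transition from $(\theta',N')$ turns satisfiability into non-emptiness of a state, which is decidable. A witness $\sigma$ is then found by enumeration.
\end{proof}

\section{Correctness}\label{sec:correct}

At a fixpoint, steps at the root are handled by the records. It remains to propagate them through evaluation contexts.

\begin{lem}\label{lem:closed}
Suppose that there is no critical pair. If $q$ is active, $t\in\La(q)$ and $t\toin t'$, then $t'\in\La(q)$.
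\end{lem}

\begin{proof}
We use induction on the depth of the step. Suppose first that $t=\ell\sigma$ and $t'=r\sigma$. Lemma~\ref{lem:match}(3) gives a candidate at $q$ with this rule and this $\sigma$. Some record covers it. Then $r\sigma$ is a filling of that record, and $r\sigma\in\La(q)$ by Remark~\ref{rem:filling}.

Suppose now that $t=f(t_1,\dots,t_n)$, that the step is $t_i\toin t_i'$, and that $t_j$ is a value for all $j<_f i$. Since $t$ is reducible, it fits a transition from some $f(\alpha_1,\dots,\alpha_n)$ to $q$. Since $t_i$ is reducible, $\alpha_i$ is a state. The values $t_j$ show that it is active, so $t_i'\in\La(\alpha_i)$ by induction.

Then $t'$ fits the same transition. Indeed, the guard does not mention $z_i$, and (F2) holds at $i$. If $k\ne i$ and $t_k\notin\La^0(\alpha_k)$, then all $t_j$ with $j<_f k$ are values. So $i$ is not among these $j$, and (F2) still holds at $k$.
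\end{proof}

\begin{thm}[Correctness]\label{thm:correct}
Let $R$ be any TRS. If completion returns $\A_*$, then $\La(\A_*)$ contains $L$ and is closed under $\toin$. In particular, $\Rin^*(L)\subseteq\La(\A_*)$.
\end{thm}

\begin{proof}
We have $L=\La(\A_0)\subseteq\La(\A_*)$, and Lemma~\ref{lem:closed} applies to the final states.
\end{proof}

\section{Precision theorem}\label{sec:precise}

\begin{defi}[Abstract step]
Let $C$ be an evaluation context, $\ell\to r$ a rule and $\ell\sigma$ an innermost redex. We write $C[\ell\sigma]\leadsto C[r']$ if $r'$ is obtained from $r$ by replacing each kept variable $x$ by $x\sigma$, and each occurrence of an abstracted variable $x$ by some \emph{value} that is $E$-equivalent to $x\sigma$. We write $\Abs(K)$ for the closure of a set $K$ under $\leadsto$.
\end{defi}

An innermost step is an abstract step. An abstract step is an innermost step followed by $\equiv_E$. Hence
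\[
\Rin^*(L)\subseteq\Abs(L)\subseteq(\Rin/E)^*(L).
\]
The first inclusion is an equality if $E=\emptyset$, or if no variable is abstracted.

We do not attach an $E$-class to each state, which is why no separation hypothesis is needed. Instead we exhibit one model of all the automata in a run. Define $M$ on the states in their order of creation.
\begin{itemize}
\item For a passive state, $M^0(q)$ and $M(q)$ are its ordinary language.
\item For a state of $\Ainit$, $M^0(q)$ is its language in $\Ainit$, and $M(q)=\Abs(M^0(q))$.
\item For an auxiliary state, $M^0(q)$ is the set of terms that initially fit its basic transition in $M$, and $M(q)=\Abs(M^0(q))$.
\end{itemize}

\begin{lem}\label{lem:initial}
Every term that fits a transition in $M$ is reachable by $\leadsto^*$ from a term that fits it initially.
\end{lem}

\begin{proof}
There is nothing to prove for the third form of transition. Let $f(t_1,\dots,t_n)$ fit a transition from $f(\alpha_1,\dots,\alpha_n)$. Choose $u_i\in M^0(\alpha_i)$ with $u_i\leadsto^*t_i$, taking $u_i=t_i$ whenever $t_i\in M^0(\alpha_i)$. In particular $u_i=t_i$ at the slots, so the guard holds and $f(u_1,\dots,u_n)$ fits initially.

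Rewrite the arguments one after another, in a linear order extending $<_f$. If $u_i\ne t_i$, then (F2) says that all $t_j$ with $j<_f i$ are values, and these are already in place. So each step in argument $i$ takes place in an evaluation context.
\end{proof}

\begin{lem}\label{lem:model}
$M$ is a model of every $\A_i$.
\end{lem}

\begin{proof}
Transitions into passive states are clearly respected. For any other state $q$, the set $M(q)$ is closed under $\leadsto$. By Lemma~\ref{lem:initial}, it therefore suffices to consider terms that fit initially. For a basic transition, these lie in $M^0(q)$ by construction.

For coloured transitions we use induction on $i$. Let $\A_{i+1}$ resolve the candidate $(q,\ell\to r,\theta,N,\sigma)$ of $\A_i$. By Remark~\ref{rem:filling}, we must show that each filling $r'$ in $M$ belongs to $M(q)$. Let $\tau$ send each kept variable to the term that replaces its unique occurrence in $r'$. Let $\tau$ agree with $\sigma$ on the other variables of $\ell$. We claim that $\tau$ satisfies $(\theta,N)$ in $M$.

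For kept $x$, we have $x\tau\in M(S_x)\subseteq M(\theta(x))$. For the other variables, $x\tau=x\sigma$ lies in the language of $\theta(x)$ in $\A_i$. That language is contained in $M(\theta(x))$, since $M$ is a model of $\A_i$.

It remains to see that $N\tau\subseteq\Irr$. If $R$ is not left-linear, then $N\tau\subseteq H\tau\cup N\sigma\subseteq\Irr$. If $R$ is left-linear, then $x\tau$ and $x\sigma$ have the same $\Airr$-state for every $x$. So do $s\tau$ and $s\sigma$ for every $s\in N$, and the claim follows.

By Lemma~\ref{lem:match}(2), $\ell\tau$ is an innermost redex in $M(q)$. In $r'$, each occurrence of an abstracted variable $x$ is replaced by a value from the cell of $x\sigma=x\tau$. Such a value is $E$-equivalent to $x\tau$. Hence $\ell\tau\leadsto r'$, and $r'\in M(q)$.
\end{proof}

\begin{thm}[Precision]\label{thm:precise}
For every TRS $R$, every $E$, every regular $L$ and every $i$,
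\[
\La(\A_i)\subseteq\Abs(L)\subseteq(\Rin/E)^*(L).
\]
If completion stops and all cells are whole $E$-classes, then $\La(\A_*)=\Abs(L)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:model}, $\La(\A_i)\subseteq\bigcup_{q\in Q_F}M(q)=\Abs(L)$. Suppose that the cells are whole classes and that a record covers a candidate with substitution $\sigma$. Then every result $r'$ of an abstract step at the root of $\ell\sigma$, by the rule of that record, is a filling. So the proof of Lemma~\ref{lem:closed} applies with $\leadsto$ in place of $\toin$, and $\La(\A_*)$ is closed under $\leadsto$.
\end{proof}

Intersecting these inclusions with $\Irr$ gives the corresponding statements about reachable normal forms. The normal forms in $\La(\A_*)$ are recognised by the slots $\{q\}$ with $q\in Q_F$.

\section{Termination}\label{sec:term}

We first show that completion only examines calls that really are in evaluation position in $\Abs(L)$. We then show that guards alone cannot make it diverge.

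\begin{lem}\label{lem:context}
If $q$ is active in $\A_i$, there is an evaluation context $C$ such that $C[t]\in\Abs(L)$ for every $t\in\La(q)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:precise}, it suffices to obtain $C[t]\in\La(\A_i)$. Every transition into a non-passive state is initially fitted by some term. For $\Ainit$ this holds because its states are non-empty. For a transition added by a resolution, take the corresponding subterm of $r\sigma$.

We follow the definition of active states. For a final state take $C=\square$. Suppose that $C$ works for $q$, and that a transition from $f(\alpha_1,\dots,\alpha_n)$ to $q$ makes $\alpha_i$ active. Take $f(t_1,\dots,t_n)$ fitting it initially. For each $j<_f i$ such that $\alpha_j$ is a state, replace $t_j$ by a value of $\La(\alpha_j)$. The slots already hold values. Replacing $t_i$ by $\square$ gives an evaluation context $D$.

For $t\in\La(\alpha_i)$, the term $D[t]$ fits the transition: the slots are untouched, and (F2) holds because $<_f$ is transitive. So $C[D]$ works for $\alpha_i$.
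\end{proof}

\begin{lem}\label{lem:finstates}
A run of completion that creates finitely many states is finite.
\end{lem}

\begin{proof}
Otherwise infinitely many steps store records with the same $q$, rule, $\theta$ and slots $(S_x)_x$. Let $\sigma_1,\sigma_2,\dots$ be their substitutions and $H_1,H_2,\dots$ their last components. By construction $H_i\sigma_i\subseteq\Irr$. Let $i<j$. When the $j$th of these candidates is chosen, we have $x\sigma_j\in\La(S_x)$ for all $x\in\Var(r)$, yet the $i$th record does not cover it. Hence $H_i\sigma_j\not\subseteq\Irr$. This contradicts Lemma~\ref{lem:compact}.
\end{proof}

Let $V$ be the set of values that occur as subterms of terms of $\Abs(L)$. Let $W\subseteq V$ be the set of subterms of those values $x\sigma$ for which $x$ is an abstracted variable of a rule $\ell\to r$ and some term of $\Abs(L)$ admits a step $C[\ell\sigma]\toin C[r\sigma]$. Both sets are closed under subterms.

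\begin{thm}[Termination]\label{thm:term}
Let $R$ be any TRS, and let all kept variables occur at depth at most $1$ in their right-hand sides. If $W$ has finite index, then every run of completion stops. This holds in particular if $\Irr$ has finite index.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:match}(2) and~\ref{lem:context}, cells are requested only for terms of $W$. By Lemma~\ref{lem:cells}, finitely many are created. A variable in a non-variable proper subterm of $r$ is at depth at least $2$ in $r$, so it is abstracted. An auxiliary state is therefore determined by a subterm of a right-hand side and a choice of cells. So finitely many states are created, and Lemma~\ref{lem:finstates} applies.
\end{proof}

\section{Exact analysis and analysis by ordinary automata}\label{sec:apps}

\subsection{Classes that need no equations}

A symbol is \emph{defined} if it is the root of a left-hand side, and is a \emph{constructor} otherwise. The \emph{nesting} of a term is the largest number of defined symbols on one of its branches.

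\begin{thm}[Exactness]\label{thm:exact}
Let $E=\emptyset$ and keep all variables of all right-hand sides. Completion stops with $\La(\A_*)=\Rin^*(L)$ in each of the following cases.
\begin{enumerate}
\item $R$ is right-linear and right-shallow, and $L$ is any regular set.
\item $R$ is linear, each argument of a defined symbol in a right-hand side is a variable or a ground constructor term, and $L$ is a regular set of bounded nesting.
\end{enumerate}
In both cases one can decide whether $\Rin^*(L)$ meets a given regular set, and whether it is finite. If $R$ is left-linear, then $\Rin^*(L)$ is effectively regular.
\end{thm}

\begin{proof}
Here $\Abs(L)=\Rin^*(L)$. By Theorems~\ref{thm:correct} and~\ref{thm:precise} and Lemmas~\ref{lem:pattern} and~\ref{lem:topattern}, only termination needs proof. In case~(1), Theorem~\ref{thm:term} applies with $W=\emptyset$.

In case~(2) we give each state a level, taking $\max\emptyset=0$. The level of a state of $\Ainit$ is the largest nesting of a term that it recognises in $\Ainit$. Passive states have level $0$. An auxiliary state $\st{uS}$ has level $0$ if $u$ is a ground constructor term. Otherwise its level is $1$ plus the largest level of a state in a slot of $uS$.

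We maintain the following invariant. If a transition leads to a non-passive state $q$, and $m$ is the largest level of a state on its left side (slots included), then $\lev(q)\geq m$. The inequality is strict if the transition reads a defined symbol.

The invariant holds in $\A_0$. It holds for the basic transitions of auxiliary states by the hypothesis on right-hand sides. Now consider a match $(\theta,N)$ of a left-hand side $\ell$ at an active state $q$. A derivation of $\ell\vdash q$ ends with (M2) on a defined symbol, so $\lev(q)\ge1$. By minimality, every state of every $\theta(x)$ is used in this derivation. By the invariant, these states have level less than $\lev(q)$, and so do all states in the slots $S_x$. Hence the auxiliary states of this resolution have level at most $\lev(q)$. If the root of $r$ is defined, its arguments give slots or states of level $0$. So the new coloured transition satisfies the invariant.

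It follows that no level exceeds the largest level in $\A_0$. No cell is created. An auxiliary state of level $n$ is determined by a subterm of a right-hand side and by sets of states of level less than $n$. By induction on $n$, each level has finitely many states. Lemma~\ref{lem:finstates} concludes.
\end{proof}

Case~(1) contains the linear right-shallow systems of~\cite{GGJ,KS}. Case~(2) contains the setting of~\cite{RV} for innermost and leftmost innermost rewriting, where $L$ consists of the constructor instances of a linear term.

\subsection{Returning an ordinary automaton}

We now obtain~\eqref{eq:sandwich} in its original form, even when $\Irr$ is not regular.

\begin{thm}\label{thm:ordinary}
There is a procedure that takes any TRS $R$, any $E$ and any regular $L$, and that, if it stops, returns an ordinary automaton $\B$ with
\[
\Rin^*(L)\subseteq\La(\B)\subseteq(\Rin/E)^*(L).
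\]
It stops whenever $V$ has finite index, and so whenever $\Irr$ has finite index.
\end{thm}

\begin{proof}
Run completion with no kept variable. All guards are then empty, and each slot is $\{k\}$ for a cell $k$ containing a value. Next, as long as some active state of $\A_*$ recognises a value that lies in no cell, request the cell of such a value. This test is decidable by Lemmas~\ref{lem:pattern} and~\ref{lem:topattern}. By Lemma~\ref{lem:context}, these values lie in $V$. So if $V$ has finite index, both phases stop, by Theorem~\ref{thm:term} and Lemma~\ref{lem:cells}.

The automaton $\B$ contains the cell automata and three states $q^0,q^1,q^v$ for each non-passive state $q$. For a slot $\alpha=\{k\}$, put $\alpha^0=\alpha^1=\alpha^v=k$. The final states are the $q^1$ with $q\in Q_F$. The other transitions are:
\begin{itemize}
\item $k\mv q^v$, if the cell $k$ contains a value of $\La(q)$;
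\item $k\mv q^1$, for each transition $\{k\}\mvR q$;
\item $f(\alpha_1^0,\dots,\alpha_n^0)\mv q^0$, for each basic transition $f(\alpha_1,\dots,\alpha_n)\mv q$;
\item $f(\alpha_1^{e_1},\dots,\alpha_n^{e_n})\mv q^1$, for each transition from $f(\alpha_1,\dots,\alpha_n)$ to $q$ and each $e\in\{0,1,v\}^n$ such that $e_j=v$ whenever $j<_f i$ and $e_i\neq0$.
\end{itemize}

\emph{Lower bound.} Clearly $q^0$ recognises every term of $\La^0(q)$. For active $q$, the second phase ensures that $q^v$ recognises every value of $\La(q)$. We show by induction on terms that, for active $q$, the state $q^1$ recognises every term of $\La(q)$. The case of a transition $\{k\}\mvR q$ is immediate.

Let $f(t_1,\dots,t_n)$ fit a transition from $f(\alpha_1,\dots,\alpha_n)$ to $q$. Put $e_i=0$ if some $t_j$ with $j<_f i$ is reducible; then $t_i\in\La^0(\alpha_i)$ by (F2). Otherwise $\alpha_i$ is a slot or an active state, and we put $e_i=v$ if $t_i$ is a value and $e_i=1$ if not. By transitivity of $<_f$, the tuple $e$ is allowed. Each $t_i$ is recognised into $\alpha_i^{e_i}$, which completes the induction. Hence $\Rin^*(L)\subseteq\La(\A_*)\subseteq\La(\B)$.

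\emph{Upper bound.} A term recognised into $\alpha^0$, $\alpha^1$ or $\alpha^v$ is $E$-equivalent to a term of $\La^0(\alpha)$, $\La(\alpha)$ or $\La(\alpha)\cap\Irr$ respectively. This follows by induction on runs. For slots and for the first two kinds of transition, it holds because a cell lies within one $E$-class. For the other two kinds, replace each argument by the term given by induction; the condition on $e$ ensures (F2). So each term of $\La(\B)$ is equivalent to a term of $\La(\A_*)$, and Theorem~\ref{thm:precise} concludes.
\end{proof}

\subsection{Functional programs}

Let $R$ and $L$ be well-sorted, and suppose that every well-sorted value is a constructor term. Take sort-preserving equations that leave finitely many classes of well-sorted constructor terms, and let $E$ be the set of their well-sorted ground instances. All terms of $\Abs(L)$ are well-sorted, so $V$ has finite index. Theorems~\ref{thm:term} and~\ref{thm:ordinary} apply. Unlike the criterion for functional programs in~\cite{G16}, this needs neither the equations $\ell=r$ nor the existence of normal forms.

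\begin{exa}
The running example of~\cite{GS} consists of the usual rules for $+$ and $\mathit{nth}$, together with
\begin{align*}
\mathit{sum}(x)&\to \mathit{nth}(x,\mathit{sumList}(0,0)),\\
\mathit{sumList}(x,y)&\to \mathit{cons}(x+y,\mathit{sumList}(x+y,s(y))).
\end{align*}
Let $L=\{\mathit{sum}(s^n(0))\mid n\ge0\}$. No value contains $\mathit{sum}$ or $\mathit{sumList}$. An abstract step can therefore remove one of these symbols only by applying one of the two rules above, and both rules reintroduce $\mathit{sumList}$. So $\Abs(L)$ contains no value, \emph{whatever $E$ is}. Theorem~\ref{thm:precise} thus guarantees that any result of guarded completion proves that these calls never return. With $E=\{s(s(0))=s(0)\}$, the set $V$ consists of numerals and completion stops.

The bound in~\eqref{eq:sandwich} gives no such guarantee for the equations used in~\cite{GS}, since $\mathit{sum}(0)\equiv_E0$ there.
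\end{exa}

\section{Can the termination criterion be weakened?}\label{sec:limits}

Call a procedure \emph{admissible} if it takes $R$, a finite $E$ and a regular $L$, and if every answer it gives is an ordinary or guarded automaton satisfying~\eqref{eq:sandwich}. Part~(1) below rules out termination whenever an answer exists. Part~(2) shows that $V$ cannot be defined from $\Rin^*(L)$ instead of $\Abs(L)$. Parts~(3) and~(4) show that Theorem~\ref{thm:term} can exempt neither duplicated variables nor variables at depth $2$.

\begin{thm}\label{thm:limits}
For each of the following conditions, no admissible procedure stops on all left-linear inputs satisfying it.
\begin{enumerate}
\item $E=\emptyset$ and $\Rin^*(L)$ is regular.
\item The set of values occurring in terms of $\Rin^*(L)$ has finite index.
\item $E=\emptyset$ and $R$ is right-shallow.
\item $E=\emptyset$, $R$ is linear, and all variables of right-hand sides are at depth at most $2$.
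\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:pattern} and~\ref{lem:topattern}, we can decide whether an answer is finite, and whether it meets a given regular set. Encode a configuration of a counter machine as $p(s^{n_1}(0),\dots,s^{n_k}(0))$. An instruction becomes a linear rule that changes $p$ and, in one argument, turns $x$ into $s(x)$, or $s(x)$ into $x$, or $0$ into $0$. All steps occur at the root and are innermost. Except in~(3), $L$ consists of the initial configuration.

(1) Add rules that let any counter decrease at any time. The reachable set is then downward closed for each $p$. By Dickson's lemma, it is a regular tree language. An answer would tell whether it is finite. This is the boundedness problem for lossy counter machines, which is undecidable~\cite{Mayr}.

(2) Fix a nondeterministic counter machine $U$ whose set of reachable configurations is not recursive. For instance, $U$ guesses a number, keeps a copy, semi-decides its membership in a non-recursive set, and on success clears its other counters. Encode $U$ with its own symbols, including its own zero and successor. Given a machine $P$, take the rules of $P$ and $U$, and a rule from the halting state of $P$ to the initial configuration of $U$. Let $E=\{s(0)=0\}$, over the symbols of $P$.

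If $P$ does not halt, the values in $\Rin^*(L)$ lie in one class, so the procedure stops. If $P$ halts, both bounds in~\eqref{eq:sandwich} contain the same terms over the symbols of $U$, namely its reachable configurations. No recursive set lies between the bounds, so the procedure does not stop. Non-halting would thus be semi-decidable.

(3) Let $(u_i,v_i)_i$ be an instance of Post's correspondence problem. Write a sequence of indices as a term of unary symbols above $0$. Let $L$ be the set of terms $\mathit{start}(w)$ with $w$ a non-empty sequence, and take the rule $\mathit{start}(x)\to p_0(x,x)$. Rules $p(i(x),y)\to p'(x,y)$ and $p(x,i(y))\to p'(x,y)$ compare the $u$-image of the first copy with the $v$-image of the second.

The symbol $p$ stores which image is ahead and by which word; $p_0$ means that neither is. Only a copy that is not ahead may move, and only if the images remain consistent. The stored word is never longer than the longest $u_i$ or $v_i$, so there are finitely many rules. The term $p_0(0,0)$ is reachable exactly when the instance has a solution.

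(4) An answer would tell whether a given counter machine reaches its halting state.
\end{proof}

\section{Extension to outermost strategies}\label{sec:out}

Under outermost rewriting, a condition on values cannot suffice. For $R=\{f(x,y)\to f(s(x),s(y)),\ a\to a\}$ there are no values at all. Yet the outermost descendants of $f(a,a)$ form the non-regular set $\{f(s^n(a),s^n(a))\mid n\geq0\}$. We therefore use cells for whole terms.

\begin{lem}\label{lem:outclosed}
For any TRS and any regular set $K$, it is decidable whether $K$ is closed under $\toout$.
\end{lem}

\begin{proof}
Let $\B$ be a complete deterministic automaton for $K$. We build a pattern automaton with states $b$, $b^v$ and $(b,b')$, for states $b,b'$ of $\B$. It contains the transitions of $\B$. For each of them, say $f(b_1,\dots,b_n)\mv b$, it also contains $f(b_1^v,\dots,b_n^v)\mv b^v$, with all left-hand sides forbidden. So $b^v$ recognises the values in state $b$. The remaining transitions are of two kinds.
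\begin{itemize}
\item Take a rule $\ell\to r$ and an assignment $\beta$ of states of $\B$ to $\Var(\ell)$. Add a transition from $\ell$, with the states $\beta$, to $(b,b')$. Here $b$ and $b'$ are the states that $\B$ reaches on $\ell\beta$ and $r\beta$. Nothing is forbidden.
\item Take transitions $f(b_1,\dots,b_i,\dots,b_n)\mv b$ and $f(b_1,\dots,b_i',\dots,b_n)\mv b'$ of $\B$ that agree outside place $i$. Add $f(c_1,\dots,c_n)\mv(b,b')$, where $c_i=(b_i,b_i')$, $c_j=b_j^v$ for $j<_f i$, and $c_j=b_j$ otherwise. All left-hand sides are forbidden.
\end{itemize}
By induction on the depth of the step, $(b,b')$ recognises exactly the terms in state $b$ that have an outermost step to a term in state $b'$. Make $(b,b')$ final when $b$ is final and $b'$ is not. Then $K$ is closed if and only if the language is empty, and Lemma~\ref{lem:pattern} applies.
\end{proof}

\begin{thm}[Outermost correctness, precision and termination]\label{thm:out}
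There is a procedure that takes any TRS $R$, any $E$ and any regular $L$, and that, if it stops, returns an ordinary automaton $\B$ whose language is closed under $\toout$ and satisfies
\[
\Rout^*(L)\subseteq\La(\B)\subseteq(\Rout/E)^*(L).
\]
It stops whenever the set of subterms of terms of $(\Rout/E)^*(L)$ has finite index.
\end{thm}

\begin{proof}
Let $K$ be the union of $L$ and the current cells. While $K$ is not closed (Lemma~\ref{lem:outclosed}), find by enumeration $t\in K$ and $t'\notin K$ with $t\toout t'$, and request the cell of $t'$. This creates a new cell contained in $[t']_E$. Hence $L\subseteq K\subseteq(\Rout/E)^*(L)$ at all times, and $K$ is closed on exit. Termination follows from Lemma~\ref{lem:cells}.
\end{proof}

Genet~\cite{G18} proved that completion can match any regular invariant of a left-linear TRS under unrestricted rewriting. With his choice of equations, the same now holds for every TRS under each of our strategies.

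\begin{cor}[Completeness]
Let $R$ be any TRS, and let $K\supseteq L$ be regular and closed under $\toin$, respectively $\toout$. There is a finite set $E$ of ground equations for which the procedure of Theorem~\ref{thm:ordinary}, respectively Theorem~\ref{thm:out}, stops with $\La(\B)\subseteq K$. If the reachable set is itself regular, it is thus computed exactly for some such $E$.
\end{cor}

\begin{proof}
Take a complete deterministic automaton for $K$ in which each state $p$ recognises some term $u_p$. For each transition $f(p_1,\dots,p_n)\mv p$, put $f(u_{p_1},\dots,u_{p_n})=u_p$ into $E$. The $E$-classes are then the languages of the states. There are finitely many, so the procedure stops. The set $K$ is a union of classes, so it contains the upper bound of the theorem.
\end{proof}

\section{Related work}\label{sec:related}

Equational completion and the bound by rewriting modulo $E$ are due to Genet and Rusu~\cite{GR}. The closest work is that of Genet and Salmon~\cite{GS}, from which we take the problem, the use of $\Airr$ in the left-linear case, and the coloured transitions. Genet proved termination criteria~\cite{G16} and completeness~\cite{G18} for left-linear systems without a strategy. The later type inference of~\cite{HGJ} concerns systems that encode functional programs. Felgenhauer and Thiemann~\cite{FT} handle non-left-linear rules under unrestricted rewriting, and decide whether a regular language is closed. Lemma~\ref{lem:outclosed} is the outermost counterpart of their test.

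Exact results under strategies are due to R\'ety and Vuotto~\cite{RV}, to Kojima and Sakai~\cite{KS}, and to Gasc\'on, Godoy and Jacquemard~\cite{GGJ}. Separate states for evaluated and unevaluated terms are already used in~\cite{RV}. Sets of states for non-linear left-hand sides, states named by configurations, and termination proofs by levels follow Takai, Kaji and Seki~\cite{TKS}. The paper~\cite{GGJ} also treats shallow systems with duplicating rules, using constraints between brothers. That class does not preserve regularity, and Theorem~\ref{thm:exact} does not cover it.

Automata with disequality constraints are the classical tool for normal forms of non-left-linear systems~\cite{CJ,BCLR}. All our decision procedures rest on their extension in~\cite{GG}. Seidl and Reu\ss~\cite{SR11,SR12} normalise Horn clauses of the class $\mathcal H_1$ with disequalities. From them we take the idea of replacing erased variables by finitely many ground witnesses and concluding by compactness. An encoding into their clauses should give another proof of Theorem~\ref{thm:exact}(1), although we do not know that statement from the literature.

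\section{Conclusion and perspectives}

Sound and precise approximation of innermost and outermost descendants needs neither left-linearity nor separation of classes. For innermost rewriting, only the values that a rule duplicates or places at depth at least two have to be abstracted. Completion stops when these values and their subterms meet finitely many classes, and Theorem~\ref{thm:limits} shows that neither kind of variable can be left out.

The procedures have not been implemented, and we prove no complexity bound. Emptiness of the intersection of a regular set with $\Irr$ is already EXPTIME-complete~\cite{BCLR}, so practical use will need cheap special cases of our tests. Nor do we claim that guarded completion stops on every input on which the procedure of~\cite{GS} stops. Two extensions remain open: keeping duplicated variables when left-hand sides are shallow, and treating the call stack exactly under lazy evaluation.

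\end{document}
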